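\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
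\newcommand{\AC}{\mathrm{AC}_0}

\title[Random Least Common Multiples at Every Density]
{Limit Theorems for Random Least Common Multiples at Every Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L_n$ be the least common multiple of a random subset of $\{1,\ldots,n\}$ whose elements are chosen independently with probability $\theta_n$. We prove functional large deviation, moderate deviation and central limit theorems for $\log L_{\floor{nt}}$ in the whole range $v_n:=n\theta_n\log(1/\theta_n)/\log n\to\infty$. This condition is necessary for asymptotic normality. The large deviation speed is always $v_n$, and at polynomially small densities the rate function is determined by the Poisson--Dirichlet law. A Strassen-type law is proved for regularly varying densities. For arbitrary, possibly unequal, retention probabilities we bound all cumulants of $\log L_n$ by its variance. This gives a Cram\'er-type tail estimate and a Berry--Esseen bound of optimal order.
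\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge2$ and let $\xi_1,\ldots,\xi_n$ be independent $\{0,1\}$-valued random variables. For $0\le k\le n$, put
\[
 A_k:=\{j\le k:\xi_j=1\},\qquad L_k:=\lcm(A_k),\qquad \lcm(\varnothing):=1 .
\]
In the \emph{homogeneous model}, $\Prob(\xi_j=1)=\theta_n\in(0,1)$ for all $j\le n$. The dependence of the row $(\xi_j)$ on $n$ is not displayed.

Cilleruelo, Ru\'e, \v Sarka and Zumalac\'arregui \cite{CRSZ} proved a weak law for $\log L_n$ whenever $n\theta_n\to\infty$. Alsmeyer, Kabluchko and Marynych \cite{AKM} obtained a functional central limit theorem (CLT) for fixed $\theta$, and Poisson limits for $\theta_n\sim\lambda/n$ and for $1-\theta_n\sim\lambda\log n/n$. The work closest to ours is that of Wang, Yang and Zhou \cite{WYZ}. For fixed $\theta$, they prove a functional large deviation principle (LDP), moderate deviation principle (MDP) and law of the iterated logarithm (LIL). Their later paper \cite{WYZmem} treats selection with memory, at fixed density and at the two Poisson boundaries. For uniform $m$-element subsets with $m\to\infty$ and $m=O(n/\log n)$, Buraczewski, Iksanov and Marynych \cite{BIM} proved finite-dimensional Gaussian limits, with the sample size as time. Remark~2.7 of \cite{WYZ} announces a working paper on Poisson limits and the associated deviations for varying $\theta_n$. We have not seen it, and it may overlap with parts of Theorems~\ref{thm:LDP} and~\ref{thm:MDP}.

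The arguments for fixed $\theta$ keep only the primes above $\sqrt n$, which contribute independently. This reduction fails when $\theta_n=n^{-\alpha}$ with $\alpha>1/2$, since smaller primes then matter at leading order. We extend \cite{WYZ} in two ways. First, the functional LDP and MDP are proved in the entire range between the two Poisson boundaries of \cite{AKM}, and the LIL is carried over to densities tending to $0$ or $1$. Second, the Gaussian approximation of $\log L_n$ is made quantitative, with no assumption on the retention probabilities. Even for fixed $\theta$, this sharpens the logarithmic asymptotics of the endpoint MDP to an estimate of the relative error.

Section~\ref{sec:main} contains the statements and an outline of the proofs. Section~\ref{sec:rates} describes the rate functions. Sections~\ref{sec:reduction} and~\ref{sec:limit} contain the arithmetic estimates, and Section~\ref{sec:coverage} proves the cumulant bound. The LDP, MDP and LIL are proved in Sections~\ref{sec:LDP}, \ref{sec:MDP} and~\ref{sec:LIL}. A maximal inequality is deferred to Appendix~\ref{sec:appendix}.

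\section{Main results}\label{sec:main}

Large deviation terminology follows \cite{DZ}. A hat denotes polygonal interpolation on the grid $\{j/n\}$. The space $C[0,1]$ carries the uniform norm, and $\AC$ is the set of absolutely continuous $f$ with $f(0)=0$. We write $\Lambda$ for the von Mangoldt function and $\psi(x):=\sum_{m\le x}\Lambda(m)$.

\subsection{Large deviation principle}

Consider the homogeneous model, and assume that
\begin{equation}\label{eq:v}
 v_n:=\frac{n\theta_n\log(1/\theta_n)}{\log n}\longrightarrow\infty .
\end{equation}
This is equivalent to the two conditions $n\theta_n\to\infty$ and $n(1-\theta_n)/\log n\to\infty$. We distinguish the sparse, bulk and nearly complete regimes:
\begin{itemize}
\item[(S)] $\theta_n\to0$ and $\log(1/\theta_n)/\log n\to\alpha\in[0,1]$;
\item[(B)] $\theta_n\to\theta\in(0,1)$;
\item[(C)] $\theta_n\to1$.
\end{itemize}
They are exhaustive: under \eqref{eq:v}, every subsequence has a further subsequence in one of them. For $0\le t\le1$, set
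\[
 H_n(t):=\begin{cases}
 \log L_{\floor{nt}}/\log n&\text{in (S) and (B)},\\
 (\psi(nt)-\log L_{\floor{nt}})/\log n&\text{in (C)},
 \end{cases}
 \qquad X_n:=\frac{H_n}{v_n}.
\]

Let $V_1\ge V_2\ge\cdots$ have the Poisson--Dirichlet law with parameter one. Define $\nu_0:=\delta_1$ and, for $0<\alpha\le1$,
\[
 W_\alpha:=\sum_{i\ge1}V_i\1_{\{V_i>1-\alpha\}},\qquad
 \nu_\alpha(\mathrm dy):=\alpha^{-1}\Prob(W_\alpha\in\mathrm dy),\quad 0<y\le1 .
\]
Put
\[
 \Phi_\alpha(\lambda):=\int(e^{\lambda y}-1)\,\nu_\alpha(\mathrm dy),\qquad
 \Phi_\alpha^*(y):=\sup_{\lambda\in\R}\{\lambda y-\Phi_\alpha(\lambda)\}.
\]
In (B), let $h_\theta:=\theta\log(1/\theta)$, and let $G$ have the geometric law $\pi_k=\theta(1-\theta)^{k-1}$, $k\ge1$. The rate function of \cite{WYZ} is
\[
 I_\theta(f):=\inf_a\int_0^1\sum_{k\ge1}a_x(k)\log\frac{a_x(k)}{\pi_k}\dd x .
\]
Here $a$ runs over the probability kernels from $[0,1]$ to $\N$ such that $\int_0^1a_x(\{k:xk\le t\})\dd x=f(t)$ for all $t$. Finally, put $(Dg)(t):=g(t)-g(t/2)$. This map is injective on $\AC$, because $g(t)=\sum_{k\ge0}(Dg)(2^{-k}t)$.

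\begin{theorem}\label{thm:LDP}
Assume \eqref{eq:v}. In each regime, $(\widehat X_n)$ satisfies an LDP in $C[0,1]$ with speed $v_n$ and good rate function
\[
 I(f)=\begin{cases}
 \int_0^1\Phi_\alpha^*(f'(t))\dd t&\text{in \textup{(S)}, if }f\in\AC,\\[1mm]
 h_\theta^{-1}I_\theta(h_\theta f)&\text{in \textup{(B)}},\\[1mm]
 \int_0^1(g'\log g'-g'+1)\dd t&\text{in \textup{(C)}, if }f=Dg,\ g\in\AC,\ g'\ge0,
 \end{cases}
\]
and $I(f)=+\infty$ in all other cases. The same LDP holds for $(X_n)$ in $D[0,1]$ with the $J_1$-topology, with infinite rate at discontinuous paths.
\end{theorem}

For constant $\theta_n$ this is \cite[Theorem~2.1]{WYZ}. The two other regimes have the following endpoint form.

\begin{corollary}\label{cor:LDP}
Under \eqref{eq:v}, $X_n(1)$ satisfies an LDP with speed $v_n$. For $y\ge0$ the rate is $\Phi_\alpha^*(y)$ in \textup{(S)} and $y\log(2y)-y+1/2$ in \textup{(C)}. It is infinite for $y<0$.
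\end{corollary}

\subsection{Moderate deviation principle}

Define
\begin{equation}\label{eq:sigma}
 \sigma_0^2:=1,\qquad
 \sigma_\alpha^2:=1-\frac\alpha2+\frac{(2\alpha-1)_+^2}{2\alpha},\quad 0<\alpha\le1,
\end{equation}
and, for $0\le s\le t\le1$, the symmetric kernel
\[
 \Gamma(s,t):=\begin{cases}
 \sigma_\alpha^2\,s&\text{in (S)},\\
 h_\theta^{-1}\int_0^1\Cov(\1_{\{xG\le s\}},\1_{\{xG\le t\}})\dd x&\text{in (B)},\\
 (s-t/2)_+&\text{in (C)}.
 \end{cases}
\]
Let $\cH_\Gamma$ be its reproducing kernel Hilbert space. For $b_n>0$, put
\[
 Y_n(t):=\frac{\log L_{\floor{nt}}-\E\log L_{\floor{nt}}}{b_n\sqrt{v_n}\,\log n}.
\]

\begin{theorem}\label{thm:MDP}
Assume \eqref{eq:v} and one of \textup{(S)}, \textup{(B)}, \textup{(C)}.
\begin{enumerate}
\item[(i)] If $b_n\to\infty$ and $b_n=o(\sqrt{v_n})$, then $(\widehat Y_n)$ satisfies an LDP in $C[0,1]$ with speed $b_n^2$. The rate function is good; it equals $J(f)=\frac12\|f\|_{\cH_\Gamma}^2$ on $\cH_\Gamma$ and $+\infty$ elsewhere.
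\item[(ii)] If $b_n=1$, then $\widehat Y_n$ converges in distribution in $C[0,1]$ to the centered Gaussian process with covariance $\Gamma$. Moreover, $\Var(\log L_n)\sim\Gamma(1,1)\,v_n\log^2n$.
\end{enumerate}
Both limit theorems also hold for $(Y_n)$ in $D[0,1]$ with the $J_1$-topology.
\end{theorem}

With $B$ a standard Brownian motion, the limit process is $\sigma_\alpha B(t)$ in (S) and $B(t)-B(t/2)$ in (C). The range \eqref{eq:v} cannot be enlarged.

\begin{corollary}\label{cor:iff}
In the homogeneous model, $\log L_n$ is asymptotically normal under some centering and scaling if and only if $v_n\to\infty$.
\end{corollary}

\subsection{The law of the iterated logarithm}

An almost sure statement requires a single infinite sequence. In this subsection $\xi_1,\xi_2,\ldots$ are independent with $\Prob(\xi_j=1)=\theta_j\in(0,1)$, and $v_n$ is given by the formula in \eqref{eq:v}.

\begin{theorem}\label{thm:LIL}
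Let $0\le\alpha<1$. Suppose that one of the sequences $(\theta_j)$ and $(1-\theta_j)$ tends to zero and is regularly varying with index $-\alpha$. For $s\le t$, put respectively
\[
 \Gamma(s,t):=\sigma_\alpha^2\int_0^sx^{-\alpha}\dd x,
 \qquad
 \Gamma(s,t):=\int_0^s\1_{\{x>t/2\}}\,x^{-\alpha}\dd x .
\]
Let $\Xi_n$ be the process $Y_n$ with $b_n=\sqrt{2\log\log n}$. Almost surely, $(\widehat\Xi_n)$ is relatively compact in $C[0,1]$, and its cluster set is the closed unit ball $\cK$ of $\cH_\Gamma$.
\end{theorem}

This covers, for instance, $\theta_j\sim j^{-\alpha}$ with $0<\alpha<1$ and Cram\'er's density $\theta_j\sim1/\log j$.

\subsection{Sharp Gaussian approximation}

Now let the probabilities $\Prob(\xi_j=1)\in[0,1]$, $j\le n$, be arbitrary. Write $\kappa_r$ for the $r$th cumulant and $\cN$ for a standard normal variable.

\begin{theorem}\label{thm:cumulants}
For all $n\ge2$ and $r\ge3$,
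\[
 |\kappa_r(\log L_n)|\le4\,r!\,(300\log n)^{r-2}\,\Var(\log L_n).
\]
\end{theorem}

\begin{corollary}\label{cor:BE}
Suppose that $s_n^2:=\Var(\log L_n)>0$. Put $\Delta_n:=s_n/\log n$ and $Z_n:=(\log L_n-\E\log L_n)/s_n$. There are absolute constants $c,C>0$ such that
\begin{equation}\label{eq:BE}
 \sup_{x\in\R}|\Prob(Z_n\le x)-\Prob(\cN\le x)|\le\frac C{\Delta_n}
\end{equation}
and, for $0\le x\le c\Delta_n-1$,
\begin{equation}\label{eq:Cramer}
 \left|\log\frac{\Prob(\pm Z_n\ge x)}{\Prob(\cN\ge x)}\right|\le C\,\frac{1+x^3}{\Delta_n}.
\end{equation}
In the homogeneous model under \eqref{eq:v}, $\Delta_n\asymp\sqrt{v_n}$. In \textup{(S)} and \textup{(C)}, the left side of \eqref{eq:BE} is of exact order $v_n^{-1/2}$.
\end{corollary}

\subsection{Proof strategies}

The weights $\Lambda(m)/\log n$ of the divisors of any $j\le n$ sum to at most one. By Finner's inequality \cite{Finner}, exponential moments can therefore be bounded one prime power at a time, without independence. In (S), this lets us replace $\log L_n$ by the sum of the logarithms of the rough parts of the retained integers. That approximation is due to \cite{BIM} at the CLT scale, and we prove it with a superexponentially small error. In (B) we use the large prime reduction of \cite{AKM,WYZ}.

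The same property of the weights gives a zero-free disc for the moment generating function. We use the ratio recursion for independence polynomials, as in \cite{ScottSokal,Weitz}; related zero-free regions under degree bounds appear in \cite{BCR,CP}. Following Bryc \cite{Bryc}, analyticity then converts limits at the LDP scale into Gaussian limits.

Normal approximation from a zero-free disc alone in general loses a logarithmic factor \cite{MS}. We avoid this loss by a Bernstein inequality with the true variance, Lemma~\ref{lem:Bernstein}. Its proof combines a size-bias coupling, as used for coverage models in \cite{GP}, with a differential inequality in the spirit of \cite{Janson}. The LIL follows the usual scheme of geometric and lacunary blocks, as does the one in \cite{WYZ}.

\section{Structure of the rate functions}\label{sec:rates}

The first two factorial moment densities of the point process $\{V_i\}$ are $1/x$ on $(0,1)$ and $1/(xy)$ on $\{x+y<1\}$; see \cite{ABT}. Hence
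\[
 \E W_\alpha=\alpha,\qquad
 \E W_\alpha^2=\int_{1-\alpha}^1x\dd x+\operatorname{Leb}\{x,y>1-\alpha,\ x+y<1\}.
\]
It follows that $\int y\dd\nu_\alpha=1$ and $\int y^2\dd\nu_\alpha=\sigma_\alpha^2$. We also have $\nu_1=\delta_1$, and $\nu_\alpha(\mathrm dy)=\1_{\{y>1-\alpha\}}\dd y/(\alpha y)$ for $0<\alpha\le1/2$.

Throughout, $\gamma=\sum_{i\le d}\lambda_i\delta_{t_i}$ is a finitely supported signed measure on $[0,1]$. We write
\[
 \gamma(f):=\sum_i\lambda_if(t_i),\qquad
 \eta(x):=\sum_i\lambda_i\1_{\{x\le t_i\}},\quad x\ge0 .
\]
Define
\begin{equation}\label{eq:K}
 K(\gamma):=\begin{cases}
 \int_0^1\Phi_\alpha(\eta(x))\dd x&\text{in (S)},\\[1mm]
 h_\theta^{-1}\int_0^1\log\E e^{\eta(xG)}\dd x&\text{in (B)},\\[1mm]
 \int_0^1\Phi_0(\eta(x)-\eta(2x))\dd x&\text{in (C)}.
 \end{cases}
\end{equation}
This function is finite and smooth in $\lambda\in\R^d$. Its Hessian at $\lambda=0$ is $(\Gamma(t_i,t_j))_{i,j}$.

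\begin{lemma}\label{lem:dual}
In \textup{(S)} and \textup{(B)}, $I(f)=\sup_\gamma\{\gamma(f)-K(\gamma)\}$ for every $f\in C[0,1]$.
\end{lemma}

\begin{proof}
In (B), this is \cite[Propositions~4.1 and~4.2]{WYZ} applied to $h_\theta f$. In (S), an atom at zero makes the supremum infinite unless $f(0)=0$. Suppose that $f(0)=0$, and let $0=t_0<t_1<\cdots<t_d$. Optimizing over the values of $\eta$ on the intervals $(t_{i-1},t_i]$ gives
\[
 \sum_i(t_i-t_{i-1})\,\Phi_\alpha^*\Bigl(\frac{f(t_i)-f(t_{i-1})}{t_i-t_{i-1}}\Bigr).
\]
The function $\Phi_\alpha$ is the everywhere finite cumulant generating function of a compound Poisson law. By \cite[Lemma~5.1.6]{DZ}, the supremum of these sums over partitions is therefore $\int_0^1\Phi_\alpha^*(f')$ for $f\in\AC$, and $+\infty$ otherwise.
\end{proof}

\section{Arithmetic reduction and threshold processes}\label{sec:reduction}

Write $\ell:=\log n$ and $w_m:=\Lambda(m)/\ell$ for $m\le n$. The letter $p$ is reserved for primes. The basic identity is
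\begin{equation}\label{eq:packing}
 \sum_{m\mid j}w_m=\frac{\log j}{\log n}\le1,\qquad j\le n .
\end{equation}
Let $I_m(t)$ be the indicator that $A_{\floor{nt}}$ contains a multiple of $m$. As in \cite[Lemma~2.1]{CRSZ},
\begin{equation}\label{eq:F}
 F_n(t):=\frac{\log L_{\floor{nt}}}\ell=\sum_mw_mI_m(t).
\end{equation}

Call a random variable \emph{$m$-local} if it is a function of $(\xi_j)_{m\mid j}$. Finner's inequality \cite[Theorem~2.1]{Finner} concerns nonnegative functions $f_m$ of independent variables. It states that $\E\prod f_m^{w_m}\le\prod(\E f_m)^{w_m}$ if, for each variable, the weights of the functions that depend on it sum to at most one. By \eqref{eq:packing}, any $m$-local variables $R_m$ therefore satisfy
\begin{equation}\label{eq:Finner}
 \log\E\exp\Bigl\{\sum_mw_mR_m\Bigr\}\le\sum_mw_m\E(e^{R_m}-1).
\end{equation}

A \emph{threshold process} is a process $S(t)=\sum_mw_m\1_{\{\tau_m\le nt\}}$ in which $\tau_m$ is $m$-local and takes values in $m\N\cup\{\infty\}$. It is nondecreasing, and its jumps are at most one by \eqref{eq:packing}. By \eqref{eq:Finner}, each increment $Z=S(t)-S(s)$ with $s\le t$ satisfies
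\begin{equation}\label{eq:Poisson}
 \log\E e^{uZ}\le(e^u-1)\E Z,\qquad u\in\R .
\end{equation}
Examples are $F_n$ and
\[
 P_n(t):=\sum_{m\le nt}w_m(1-\xi_m),\qquad
 P_n^*(t):=\sum_mw_m(1-\xi_m)I_m(t).
\]
In (S) and (B) we have $H_n=F_n$, and in (C) we have $H_n=P_n-P_n^*$.

In (S), put $N:=n\theta_n$ and $\omega_j:=\sum_{m\mid j,\,m>N}w_m\in[0,1]$. Define
\[
 \widetilde H_n(t):=\begin{cases}
 \sum_{j\le nt}\xi_j\omega_j&\text{in (S)},\\
 \sum_{\sqrt n<p\le n}w_pI_p(t)&\text{in (B)},\\
 P_n(t)-P_n(t/2)&\text{in (C)}.
 \end{cases}
\]

\begin{lemma}\label{lem:reduction}
Let $E_n:=\|H_n-\widetilde H_n\|_\infty$. For every $u>0$, $\log\E e^{uE_n}=o(v_n)$.
\end{lemma}

\begin{proof}
In (S), let $N_m$ be the number of multiples of $m$ in $A_n$. Then
\[
 E_n\le\frac{\psi(N)}\ell+\sum_{m>N}w_m(N_m-1)_+ .
\]
Since $\Prob(N_m\ge r)\le(\E N_m)^r/r!$ and $\E N_m\le N/m$, we have
\[
 \E e^{u(N_m-1)_+}-1\le\sum_{r\ge2}\frac{e^{ur}(N/m)^r}{r!}\le C_u\frac{N^2}{m^2},\qquad m>N .
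\]
Chebyshev's bound gives $\psi(N)=O(N)$ and $\sum_{m>N}\Lambda(m)/m^2=O(1/N)$. By \eqref{eq:Finner}, $\log\E e^{uE_n}=O(N/\ell)=O(v_n/\log(1/\theta_n))$.

In (B), the omitted terms are primes up to $\sqrt n$ and proper prime powers. Hence $E_n=O(\sqrt n)$ deterministically.

In (C), put $q_n:=1-\theta_n$, so that $v_n\sim nq_n/\ell$. If $nt/2<m\le nt$, then $I_m(t)=\xi_m$. If $m\le nt/2$, then $1-I_m(t)\le(1-\xi_m)(1-\xi_{2m})$. Thus
\[
 E_n\le\sum_{m\le n/2}w_m(1-\xi_m)(1-\xi_{2m}),
\]
and \eqref{eq:Finner} gives $\log\E e^{uE_n}\le e^uq_n^2\psi(n)/\ell=O(q_nv_n)$.
\end{proof}

\section{Prime sums and limiting cumulants}\label{sec:limit}

We first determine the distribution of the rough parts $\omega_j$.

\begin{lemma}\label{lem:rough}
In \textup{(S)}, the measures
\[
 \rho_n:=\frac{\theta_n}{v_n}\sum_{j\le n}\omega_j\,\delta_{(j/n,\,\omega_j)}
\]
converge weakly on $[0,1]^2$ to $\mathrm dx\otimes y\,\nu_\alpha(\mathrm dy)$.
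\end{lemma}

\begin{proof}
Fix $t\in(0,1]$. It suffices to show that $\rho_n([0,t]\times\mathrm dy)$ converges weakly to $t\,y\,\nu_\alpha(\mathrm dy)$. The estimates of Mertens and Chebyshev give
\begin{equation}\label{eq:mass}
 \sum_{j\le nt}\omega_j=\sum_{N<m\le nt}w_m\Bigl\lfloor\frac{nt}m\Bigr\rfloor
 =\frac{nt}\ell\Bigl(\log\frac1{\theta_n}+O_t(1)\Bigr),
\end{equation}
so the total mass tends to $t$. Proper prime powers contribute little:
\begin{equation}\label{eq:powers}
 \sum_{j\le n}\ \sum_{p^r\mid j,\ r\ge2}w_{p^r}
 \le\frac n\ell\sum_p\sum_{r\ge2}\frac{\log p}{p^r}=O(n/\ell).
\end{equation}

Let $\alpha=0$. If $\omega_j<\log N/\ell$, then no prime above $N$ divides $j$. By \eqref{eq:powers}, such $j$ have total $\rho_n$-mass $O(1/\log(1/\theta_n))=o(1)$. Since $\log N/\ell\to1$, the limit is $t\delta_1$.

Let $\alpha>0$, and let $U$ be uniform on $\{1,\ldots,\floor{nt}\}$. Since $n\theta_n/v_n\to1/\alpha$, we must show that $\omega_U$ converges in distribution to $W_\alpha$. If $\alpha=1$, this holds because $\omega_U\le1$ and $\E\omega_U\to1$ by \eqref{eq:mass}.

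If $\alpha<1$, let $p_1\ge p_2\ge\cdots$ be the prime factors of $U$ with multiplicity. Billingsley's theorem \cite{Billingsley} states that $(\log p_i/\ell)_{i\ge1}$ converges to $(V_i)_{i\ge1}$ in finite-dimensional distributions. By \eqref{eq:powers}, $\omega_U$ differs from $\sum_i(\log p_i/\ell)\1_{\{p_i>N\}}$ by $o(1)$ in mean. This sum has boundedly many nonzero terms, because $\log N/\ell\to1-\alpha>0$. Since $\Prob(V_i=1-\alpha)=0$, it converges in distribution to $W_\alpha$.
\end{proof}

\begin{proposition}\label{prop:limit}
In each regime and for every $\gamma$,
\begin{equation}\label{eq:limit}
 v_n^{-1}\log\E e^{\gamma(H_n)}\longrightarrow K(\gamma).
\end{equation}
In \textup{(C)}, also $v_n^{-1}\log\E e^{\gamma(P_n)}\to\int_0^1\Phi_0(\eta(x))\dd x$.
\end{proposition}

\begin{proof}
We first treat $\widetilde H_n$. In (S), independence gives
\[
 \frac1{v_n}\log\E e^{\gamma(\widetilde H_n)}
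 =\frac1{v_n}\sum_{j\le n}\log\bigl(1+\theta_n(e^{\eta(j/n)\omega_j}-1)\bigr)
 =\int\frac{e^{\eta(x)y}-1}y\dd\rho_n+O(\theta_n).
\]
The integrand is bounded, and continuous off finitely many vertical lines. So Lemma~\ref{lem:rough} applies.

In (B), distinct primes above $\sqrt n$ have no common multiple up to $n$. Hence
\[
 \log\E e^{\gamma(\widetilde H_n)}=\sum_{\sqrt n<p\le n}\log\E e^{w_p\eta(pG_n/n)},
\]
where $G_n$ is geometric with parameter $\theta_n$. The law of $G_n$ tends to that of $G$ in total variation, and $\sum_{p\le n}(1-w_p)=o(n/\ell)$. We may thus replace $G_n$ by $G$ and $w_p$ by $1$, with error $o(n/\ell)$. The function $x\mapsto\log\E e^{\eta(xG)}$ is bounded and has countably many discontinuities. The prime number theorem now gives the limit $K(\gamma)$.

In (C),
\[
 \log\E e^{\gamma(P_n)}=\sum_{m\le n}\log\bigl(1+q_n(e^{w_m\eta(m/n)}-1)\bigr).
\]
Proper prime powers contribute $O(q_n\sqrt n)$. By the prime number theorem, the primes contribute $v_n(\int_0^1(e^\eta-1)\dd x+o(1))$. This proves the last assertion. Passing from $P_n$ to $\widetilde H_n$ replaces $\eta(x)$ by $\eta(x)-\eta(2x)$.

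Finally, $|\gamma(H_n)-\gamma(\widetilde H_n)|\le E_n\sum_i|\lambda_i|$. For each $a>1$, H\"older's inequality and Lemma~\ref{lem:reduction} place all limit points of the left side of \eqref{eq:limit} in $[aK(\gamma/a),\,K(a\gamma)/a]$. Let $a\downarrow1$.
\end{proof}

When convex functions converge to a differentiable limit, their derivatives converge as well. Hence each threshold process that we need, namely $F_n$ in (S) and (B) and $P_n,P_n^*$ in (C), satisfies
\begin{equation}\label{eq:means}
 \E S(t)/v_n\longrightarrow c_St,\qquad 0\le t\le1,
\end{equation}
for some constant $c_S$.

\section{Cumulants of coverage functions}\label{sec:coverage}

No arithmetic is used in the next two lemmas. Let $(\xi_j)$ be finitely many independent Bernoulli variables with means $\theta_j\in[0,1]$. Let $\mathcal E$ be a finite family of nonempty sets of indices, with repetitions allowed. For a set $B$ of indices, put $U_B:=\prod_{j\in B}(1-\xi_j)$.

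\subsection{A zero-free disc}

\begin{lemma}\label{lem:zero}
If $z_a\in\mathbb C$ and $\sum_{a\in\mathcal E:\,a\ni j}|z_a|<\log2$ for every $j$, then
\[
 \E\exp\Bigl\{\sum_{a\in\mathcal E}z_aU_a\Bigr\}\ne0 .
\]
\end{lemma}

\begin{proof}
An index with $\theta_j=1$ can be deleted, together with the sets that contain it. So assume that all $\theta_j<1$, and put
\[
 y_a:=e^{z_a}-1,\qquad y_j:=\frac{\theta_j}{1-\theta_j}.
\]
The hypothesis gives $\sum_{a\ni j}|y_a|<1$ for every $j$.

Consider the bipartite graph in which $a$ is joined to $j$ when $j\in a$. For a set $V$ of vertices, let $Z(V):=\sum_T\prod_{x\in T}y_x$, summed over the independent sets $T\subset V$. Expanding $\prod_a(1+y_aU_a)$ and summing over the values of $(\xi_j)$ shows that our expectation equals $\prod_j(1-\theta_j)$ times $Z$ of the whole graph.

We prove by induction on $|V|$ that $Z(V)\ne0$ and that the ratios $R_x(V):=Z(V)/Z(V\setminus\{x\})-1$, $x\in V$, satisfy
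\[
 |R_a(V)|\le|y_a|,\qquad\re R_j(V)\ge0 .
\]
We have $Z(\varnothing)=1$. Let $x\in V$ have neighbors $x_1,\ldots,x_k$ in $V$, and put $V_i:=V\setminus\{x,x_1,\ldots,x_{i-1}\}$. Splitting $Z(V)$ according to whether $x\in T$ gives
\[
 R_x(V)=y_x\frac{Z(V_{k+1})}{Z(V_1)}=y_x\prod_{i=1}^k\frac1{1+R_{x_i}(V_i)} .
\]
If $x=a$, every denominator has real part at least one, so $|R_a(V)|\le|y_a|$. If $x=j$, the arguments of the denominators have total absolute value at most
\[
 \sum_{a\ni j}\arcsin|y_a|\le\frac\pi2\sum_{a\ni j}|y_a|<\frac\pi2,
\]
so $\re R_j(V)\ge0$. In both cases $1+R_x(V)\ne0$, and hence $Z(V)\ne0$.
\end{proof}

\subsection{A Bernstein inequality with the true variance}

\begin{lemma}\label{lem:Bernstein}
Let $Y=\sum_{a\in\mathcal E}w_aU_a$, where $w_a\ge0$ and $\sum_{a\ni j}w_a\le1$ for every $j$. Then
\[
 k(s):=\log\E e^{s(Y-\E Y)}\le2s^2\Var Y,\qquad |s|\le1/300 .
\]
\end{lemma}

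\begin{proof}
By continuity, assume that $0<\theta_j<1$. The letters $a,b,c$ denote members of $\mathcal E$. Put
\[
 Q(B):=\E U_B,\qquad\phi(B):=1-Q(B),\qquad\mu(B):=\sum_{j\in B}\theta_j .
\]
The function $\phi$ is subadditive, and
\begin{equation}\label{eq:phi}
 \tfrac12\min\{1,\mu(B)\}\le\phi(B)\le\min\{1,\mu(B)\},\qquad
 \sum_aw_a\,\mu(a\cap B)\le\mu(B).
\end{equation}
Since $Q(a)Q(b)=Q(a\cup b)Q(a\cap b)$,
\begin{equation}\label{eq:var}
 \Var Y=\sum_{a,b}w_aw_b\,Q(a\cup b)\,\phi(a\cap b).
\end{equation}
Let $\E_s$ refer to the law tilted by $e^{sY}$. Then $k'(s)=\sum_aw_a(\E_sU_a-Q(a))$.

Switching $\xi_j$ from $0$ to $1$ lowers $Y$ by at most one. Under the tilted law, the conditional probability of $\xi_j=1$ given the other variables is therefore at least $\theta_j/2$ if $0\le s\le1/2$. It lies in $[\theta_j,2\theta_j]$ if $-1/2\le s\le0$.

Let $Y^B$ be the value of $Y$ after the variables in $B$ are set to zero. Then
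\begin{equation}\label{eq:bias}
 \E[U_Bf(\xi)]=Q(B)\,\E f(\xi^B),\qquad
 Y^B-Y=\sum_cw_cU_{c\setminus B}(1-U_{c\cap B}),
\end{equation}
where $\xi^B$ is the modified configuration and $f$ is any function.

\smallskip
\emph{Step 1: negative $s$.} By \eqref{eq:bias},
\[
 \E_sU_a=Q(a)\,\E_se^{s(Y^a-Y)}\ge Q(a)\bigl(1-|s|\,\E_s(Y^a-Y)\bigr).
\]
The conditional bounds and \eqref{eq:phi} give
\[
 \E_s[U_{c\setminus a}(1-U_{c\cap a})]\le Q(c\setminus a)\min\{1,2\mu(a\cap c)\}
 \le4Q(c\setminus a)\phi(a\cap c).
\]
By \eqref{eq:var}, $-k'(s)\le4|s|\Var Y$. Integration proves the claim for $s\le0$.

\smallskip
\emph{Step 2: two inequalities for positive $s$.} Put
\[
 g_B:=\sum_cw_cU_c\,\phi(B\cap c),\qquad
 T_1:=\sum_aw_a\E_s[U_ag_a],\qquad
 T_2:=\sum_aw_a\E_s[U_ag_a^2].
\]
Take $\Prob$-expectations in $e^{sY}\ge e^{sY^B}(1-s(Y^B-Y))$, first over the variables in $B$. This gives
\[
 \E e^{sY}\ge\E\Bigl[e^{sY^B}\Bigl(1-s\sum_cw_cU_{c\setminus B}\,\phi(B\cap c)\Bigr)\Bigr].
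\]
Multiplying by $Q(B)/\E e^{sY}$ and using \eqref{eq:bias}, we get
\begin{equation}\label{eq:tilt}
 \E_sU_B-Q(B)\le s\,\E_s[U_Bg_B].
\end{equation}
With $B=a$, this gives $k'(s)\le sT_1$. Next note that
\[
 T_1=\sum_{a,b}w_aw_b\,\phi(a\cap b)\,\E_sU_{a\cup b}.
\]
Compare this with \eqref{eq:var}, using \eqref{eq:tilt} for $B=a\cup b$ and the bound $g_{a\cup b}\le g_a+g_b$. We obtain
\begin{equation}\label{eq:T1}
 T_1\le\Var Y+2sT_2 .
\end{equation}

\smallskip
\emph{Step 3: $T_2\le102\,T_1$.} The conditional lower bound $\theta_j/2$ implies
\begin{equation}\label{eq:decay}
 \E_sU_{B\cup B'}\le e^{-\mu(B'\setminus B)/2}\,\E_sU_B .
\end{equation}
For each $a$, divide $\mathcal E$ into three classes:
\begin{align*}
 \cC_1(a)&:=\{b:\mu(a\cap b)>\mu(a)/4\},\\
 \cC_2(a)&:=\{b\notin\cC_1(a):\mu(b)>\mu(a)\},\\
 \cC_3(a)&:=\{b\notin\cC_1(a):\mu(b)\le\mu(a)\}.
\end{align*}
Write $g_a=g_{a,1}+g_{a,2}+g_{a,3}$ accordingly. Then $T_2\le3(S_1+S_2+S_3)$, where $S_i:=\sum_aw_a\E_s[U_ag_{a,i}^2]$.

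By \eqref{eq:phi}, the class $\cC_1(a)$ has total weight at most $4$. Thus $g_{a,1}\le4$ and $S_1\le4T_1$.

For the second class, symmetry gives
\[
 S_2\le2\sum_a\sum_{b\in\cC_2(a)}w_aw_b\,\phi(a\cap b)
 \sum_{\substack{c\in\cC_2(a)\\\mu(c)\ge\mu(b)}}w_c\,\phi(a\cap c)\,\E_sU_{a\cup b\cup c}.
\]
The terms with $c\in\cC_1(b)$ contribute at most $4\E_sU_{a\cup b}$ to the inner sum. Every other $c$ satisfies
\[
 \mu(c\setminus(a\cup b))\ge\mu(c)-\tfrac14\mu(a)-\tfrac14\mu(b)\ge\tfrac12\mu(a).
\]
By \eqref{eq:decay} and \eqref{eq:phi}, these terms contribute at most
\[
 \mu(a)e^{-\mu(a)/4}\,\E_sU_{a\cup b}\le2\E_sU_{a\cup b}.
\]
Hence $S_2\le12T_1$.

For the third class, $g_{a,3}\le\sum_{j\in a}\theta_j\sum_{b\in\cC_3(a),\,b\ni j}w_bU_b$. By Cauchy--Schwarz,
\[
 g_{a,3}^2\le\mu(a)\sum_{b,c\in\cC_3(a)}w_bw_c\,U_{b\cup c}\,\mu(a\cap b\cap c).
\]
If $b,c\in\cC_3(a)$, then $\mu(a\setminus(b\cup c))\ge\mu(a)/2$ and $\mu(a)\ge\mu(b\cap c)$. Apply \eqref{eq:decay}, and then sum over $a$ using \eqref{eq:phi}:
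\[
 S_3\le\sum_{b,c}w_bw_c\,\E_sU_{b\cup c}\;\mu(b\cap c)\sup_{y\ge\mu(b\cap c)}ye^{-y/4}.
\]
Since $ye^{-y/4}\le2$ and $y^2e^{-y/4}\le9$, we have $x\sup_{y\ge x}ye^{-y/4}\le9\min\{1,x\}$. By \eqref{eq:phi}, $S_3\le18T_1$. Altogether $T_2\le3(4+12+18)T_1=102\,T_1$.

\smallskip
For $0\le s\le1/300$, Step~3 and \eqref{eq:T1} give $T_1\le4\Var Y$. Hence $k'(s)\le4s\Var Y$, and integration completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cumulants}}

Let $Y$ be as in Lemma~\ref{lem:Bernstein}, and put $s_0:=1/300$. By Lemma~\ref{lem:zero},
\[
 k(z)=\sum_{r\ge2}\kappa_r(Y)\frac{z^r}{r!}
\]
is analytic for $|z|<\log2$. For $|z|\le s_0$ we have $\re k(z)\le k(\re z)\le2s_0^2\Var Y$. The Borel--Carath\'eodory bound on Taylor coefficients gives
\begin{equation}\label{eq:general}
 |\kappa_r(Y)|\le4\,r!\,s_0^{2-r}\Var Y .
\end{equation}
Now take the sets $m\N\cap[1,n]$ with weights $w_m$. They are admissible by \eqref{eq:packing}, and $Y=(\psi(n)-\log L_n)/\ell$ by \eqref{eq:F}. The theorem follows from \eqref{eq:general}. \qed

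\section{Proof of the functional LDP}\label{sec:LDP}

We use the following standard criterion. Let $Z_n$ be random elements of $C[0,1]$ with $Z_n(0)=0$, and let $u_n\to\infty$. Suppose that, for every $\gamma$, the limit
\[
 K(\gamma)=\lim_nu_n^{-1}\log\E e^{u_n\gamma(Z_n)}
\]
is finite and differentiable in $\lambda$. Suppose also that, for every $\varepsilon>0$,
\begin{equation}\label{eq:equi}
 \lim_{\delta\downarrow0}\limsup_{n\to\infty}\frac1{u_n}
 \log\Prob\Bigl(\sup_{|t-s|\le\delta}|Z_n(t)-Z_n(s)|>\varepsilon\Bigr)=-\infty .
\end{equation}
Then $(Z_n)$ satisfies an LDP with speed $u_n$ and good rate $\sup_\gamma\{\gamma(f)-K(\gamma)\}$. This combines the G\"artner--Ellis and Dawson--G\"artner theorems with inverse contraction \cite[Theorems~2.3.6, 4.6.1 and~4.2.4]{DZ}; condition \eqref{eq:equi} supplies exponential tightness.

Interpolation changes a threshold process, or its mean, by at most one. This error is negligible on every scale used below. In particular, results in $C[0,1]$ pass to the step processes in the $J_1$-topology.

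Let $S=F_n$ in (S) and (B), and $S=P_n$ in (C). Divide $[0,1]$ into cells of length $\delta$, where $1/\delta\in\N$, and let $Z$ be the increment of $S$ over a cell. By \eqref{eq:Poisson} and \eqref{eq:means}, for every $u>0$,
\[
 \limsup_{n\to\infty}v_n^{-1}\log\Prob(Z>\varepsilon v_n)\le-u\varepsilon+(e^u-1)c_S\delta .
\]
Take a union bound over the cells, let $\delta\downarrow0$, and then let $u\to\infty$. Since $S$ is monotone, this proves \eqref{eq:equi} for $\widehat S/v_n$ with $u_n=v_n$.

In (S) and (B), Proposition~\ref{prop:limit} and Lemma~\ref{lem:dual} now give Theorem~\ref{thm:LDP}. In (C), they show that $\widehat P_n/v_n$ satisfies an LDP with rate $\int_0^1\Phi_0^*(g')$ on $\AC$. Here $\Phi_0^*(y)=y\log y-y+1$ for $y\ge0$, and $\Phi_0^*(y)=+\infty$ for $y<0$. By Lemma~\ref{lem:reduction} and Markov's inequality, $\widehat X_n$ is exponentially equivalent to $D\widehat P_n/v_n$. The contraction principle for the continuous map $D$ finishes the proof.

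For Corollary~\ref{cor:LDP}, apply the G\"artner--Ellis theorem to \eqref{eq:limit}. We have $K(\lambda\delta_1)=\Phi_\alpha(\lambda)$ in (S) and $K(\lambda\delta_1)=(e^\lambda-1)/2$ in (C). \qed

\section{Proof of the functional MDP}\label{sec:MDP}

Put $\overline H_n:=H_n-\E H_n$, so that $Y_n=\pm\overline H_n/(b_n\sqrt{v_n})$. The sign plays no role.

\subsection{Finite-dimensional estimates}

Fix $\gamma\ne0$. Up to a constant, $\gamma(H_n)$ is a linear combination of the variables $U_a$ with $a=m\N\cap[1,nt_i]$ and coefficients $\pm\lambda_iw_m$. By \eqref{eq:packing} and Lemma~\ref{lem:zero},
\[
 k_n(z):=v_n^{-1}\log\E e^{z\gamma(H_n)}
\]
is analytic in the disc $|z|<\log2/\sum_i|\lambda_i|$, with $k_n(0)=0$.

On the real axis, $k_n$ is convex and converges to $K(z\gamma)$ by Proposition~\ref{prop:limit}. Since $\re k_n(z)\le k_n(\re z)$, the Borel--Carath\'eodory theorem shows that $(k_n)$ is locally bounded in the disc. By Vitali's theorem it converges locally uniformly. Consequently,
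\begin{equation}\label{eq:kappa}
 \frac{\kappa_r(\gamma(H_n))}{v_n}\longrightarrow
 \frac{\mathrm d^r}{\mathrm dz^r}K(z\gamma)\Big|_{z=0},\qquad r\ge1,
\end{equation}
and, as $n\to\infty$ and $z\to0$,
\begin{equation}\label{eq:quadratic}
 \log\E e^{z\gamma(\overline H_n)}
 =v_nz^2\Bigl(\frac12\sum_{i,j}\lambda_i\lambda_j\Gamma(t_i,t_j)+o(1)+O(|z|)\Bigr).
\end{equation}
The choice $z=b_n/\sqrt{v_n}$ gives the quadratic limit required at speed $b_n^2$. The choice $z=\mathrm i/\sqrt{v_n}$ gives the finite-dimensional CLT. The variance asymptotics is \eqref{eq:kappa} with $r=2$.

\subsection{Exponential equicontinuity}

Let $S$ be one of the threshold processes in \eqref{eq:means}. For fixed $\delta$ and large $n$, its mean increment over each cell of length $\delta$ is at most $V:=(c_S+1)\delta v_n$. Also $x:=\varepsilon b_n\sqrt{v_n}\le V$ for large $n$. Apply Lemma~\ref{lem:maximal} on each cell. Since $H_n$ is such a process or a difference of two, we obtain
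\begin{equation}\label{eq:modulus}
 \Prob\Bigl(\sup_{|t-s|\le\delta}|Y_n(t)-Y_n(s)|>\varepsilon\Bigr)
 \le\frac C\delta\exp\Bigl\{-\frac{c\,\varepsilon^2b_n^2}\delta\Bigr\}
\end{equation}
for all large $n$. The constants $c,C$ do not depend on $\delta$ or $\varepsilon$.

\subsection{Completion of the proof}

If $b_n\to\infty$, then \eqref{eq:modulus} gives \eqref{eq:equi} with $u_n=b_n^2$. The criterion of Section~\ref{sec:LDP} yields an LDP with rate
\[
 \sup_\gamma\Bigl\{\gamma(f)-\frac12\sum_{i,j}\lambda_i\lambda_j\Gamma(t_i,t_j)\Bigr\}.
\]
This is the usual variational formula for $J(f)$. If $b_n=1$, then \eqref{eq:modulus} gives tightness in $C[0,1]$. Theorem~\ref{thm:MDP} is proved. \qed

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
Suppose that $v_n\to\infty$. Since $\Gamma(1,1)>0$ in every regime, Theorem~\ref{thm:MDP} and a subsequence argument show that the standardized variable is asymptotically normal.

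Otherwise, $n\theta_n$ or $n(1-\theta_n)/\ell$ is bounded along a subsequence. We have
\[
 \Prob(L_n=1)\ge(1-\theta_n)^n,\qquad
 \Prob(\log L_n=\psi(n))\ge\theta_n^{Cn/\ell},
\]
the second bound because it suffices to retain all prime powers. So the law of $\log L_n$ has an atom of mass bounded away from zero along the subsequence. This rules out a continuous limit law.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BE}]
We use the following results of Rudzkis, Saulis and Statulevi\v cius; see \cite{SS} or \cite[Theorems~2.1 and~2.4]{DJS}. Let $Z$ be standardized, with $|\kappa_r(Z)|\le(r-2)!/\Delta^{r-2}$ for all $r\ge3$. Then its Kolmogorov distance from $\cN$ is $O(1/\Delta)$, and
\[
 \frac{\Prob(Z\ge x)}{\Prob(\cN\ge x)}=e^{O(x^3/\Delta)}\Bigl(1+O\Bigl(\frac{1+x}\Delta\Bigr)\Bigr),
 \qquad0\le x\le c\Delta,
\]
with absolute constants. Since $4r(r-1)\le24^{r-2}$, Theorem~\ref{thm:cumulants} verifies the hypothesis for $\pm Z_n$ with $\Delta=\Delta_n/7200$. This gives \eqref{eq:BE} and \eqref{eq:Cramer}. The relation $\Delta_n\asymp\sqrt{v_n}$ follows from Theorem~\ref{thm:MDP}(ii) along subsequences.

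By \eqref{eq:kappa}, $\kappa_3(H_n(1))/v_n$ tends to $\int y^3\dd\nu_\alpha>0$ in (S) and to $1/2$ in (C). Thus $|\kappa_3(Z_n)|\asymp v_n^{-1/2}$. By Theorem~\ref{thm:cumulants}, uniformly for $|t|\le1$,
\[
 \E\sin(tZ_n)=-\tfrac16\kappa_3(Z_n)\,t^3e^{-t^2/2}+O(1/v_n).
\]
Take a smooth nonzero $\chi\ge0$ with compact support in $(0,1)$, and put $g(x):=\int\chi(t)\sin(tx)\dd t$. Then $\E g(\cN)=0$ and $|\E g(Z_n)|\asymp v_n^{-1/2}$. Since $g$ is a Schwartz function, $|\E g(Z_n)-\E g(\cN)|$ is at most $\|g'\|_1$ times the Kolmogorov distance. This proves the lower bound.
\end{proof}

\section{Proof of the functional LIL}\label{sec:LIL}

Let $r_j$ be whichever of $\theta_j$ and $1-\theta_j$ tends to zero. In the first case $(\theta_n)$ satisfies (S) with the given $\alpha$, and in the second it satisfies (C). We define $H_n$, $\widetilde H_n$, $N$ and $\omega_j$ accordingly. The sequence $v_n$ is regularly varying with index $1-\alpha>0$, so $b_n=o(\sqrt{v_n})$.

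\subsection{Moderate deviations for a varying density}

Fix $\beta\in(\alpha,1)$. We use two facts on regular variation \cite[Theorems~1.5.2 and~1.5.6]{BGT}. First, $r_j/r_n\sim(j/n)^{-\alpha}$ uniformly for $\varepsilon n\le j\le n$. Second, $r_j\le Cr_n(j/n)^{-\beta}$ for all $j\le n$. The latter gives, for $0<\varepsilon\le1$,
\begin{equation}\label{eq:Potter}
 \sum_{k\le\varepsilon n/m}r_{km}\le C\varepsilon^{1-\beta}\frac{nr_n}m,\qquad
 \sum_{m\le\varepsilon n}w_mr_m\le C\varepsilon^{1-\beta}\frac{nr_n}\ell .
\end{equation}

Lemma~\ref{lem:reduction} remains true. In (S), its proof needs only $\E N_m\le CN/m$, which is the first bound in \eqref{eq:Potter}. In (C), it needs $\sum_{m\le n/2}w_mr_mr_{2m}=o(v_n)$. This follows from the second bound, because $r_{2m}\to0$ uniformly for $m>\varepsilon n$.

Now consider the sums of logarithms in the proof of Proposition~\ref{prop:limit}. By \eqref{eq:Potter}, the indices up to $\varepsilon n$ contribute $O(\varepsilon^{1-\beta}v_n)$. In (S) this uses
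\[
 \sum_{j\le\varepsilon n}\theta_j\omega_j\le C\varepsilon^{1-\beta}N\sum_{N<m\le n}\frac{w_m}m .
\]
Each remaining term acquires the factor $(j/n)^{-\alpha}(1+o(1))$, with $j$ its index. Letting $\varepsilon\downarrow0$ proves Proposition~\ref{prop:limit} with $\mathrm dx$ replaced by $x^{-\alpha}\dd x$.

The Hessian of the limit is now the kernel in Theorem~\ref{thm:LIL}, and \eqref{eq:means} holds with $t^{1-\alpha}$ in place of $t$. The proof in Section~\ref{sec:MDP} therefore applies, with $\delta^{1-\alpha}$ in the exponent of \eqref{eq:modulus}. Hence $(\widehat\Xi_n)$ satisfies an LDP with speed $2\log\log n$ and good rate $J$. In particular, $\cK=\{J\le1/2\}$ is compact.

\subsection{Upper cluster set inclusion}

For $\varepsilon>0$, the infimum of $J$ over $\{f:\dist(f,\cK)\ge\varepsilon\}$ exceeds $1/2$, since $J$ is good. So $\Prob(\dist(\widehat\Xi_n,\cK)\ge\varepsilon)\le(\log n)^{-1-\delta}$ for some $\delta>0$ and all large $n$. Let $\rho>1$ be rational and $n_k:=\floor{\rho^k}$. By Borel--Cantelli, $\dist(\Xi_{n_k},\cK)\to0$ almost surely.

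Put $a_n:=b_n\sqrt{v_n}\log n$. For $n_{k-1}<n\le n_k$,
\[
 \Xi_n(t)=\frac{a_{n_k}}{a_n}\,\Xi_{n_k}\Bigl(\frac{nt}{n_k}\Bigr).
\]
The sequence $a_n$ is regularly varying, and $\cK$ is bounded and equicontinuous. Letting $\rho\downarrow1$ therefore gives $\dist(\Xi_n,\cK)\to0$ almost surely. This proves relative compactness and shows that all cluster points lie in $\cK$.

\subsection{Lower cluster set inclusion}

Let $\|f\|_{\cH_\Gamma}<1$. Choose $\zeta>1$ with $\zeta\|f\|_{\cH_\Gamma}^2<1$, and put $n=n_k:=\floor{\exp(k^\zeta)}$. Replace the variables $\xi_j$ with $j\le n_{k-1}$ by $0$ in (S), and by $1$ in (C). Let $I_m'$, $H_n'$ and $\Xi_k'$ be the resulting versions of $I_m$, $H_n$ and $\Xi_n$, the last centered at its own mean. The processes $\Xi_k'$ are independent.

The process $H_n-H_n'$ is a difference of two threshold processes. In (S),
\[
 H_n-H_n'=\sum_mw_m\chi_mI_m-\sum_mw_m\chi_mI_m',\qquad\chi_m:=I_m(n_{k-1}/n).
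\]
In (C), it is the part of $P_n-P_n^*$ with $m\le n_{k-1}$. The total means are at most $\E F_n(n_{k-1}/n)$ and $\E P_n(n_{k-1}/n)$, respectively. Both are $o(v_n)$, because $n_{k-1}/n_k\to0$.

Apply Lemma~\ref{lem:maximal} with $V=\delta v_n$ and arbitrarily small $\delta$. Since $b_n^2\sim2\zeta\log k$, we get
\[
 \Prob(\|\Xi_{n_k}-\Xi_k'\|_\infty>\varepsilon)=O(k^{-M})\qquad\text{for all }\varepsilon,M>0 .
\]
Thus $\Xi_{n_k}-\Xi_k'\to0$ uniformly, almost surely. Together with the MDP lower bound, the same estimate gives
\[
 \Prob(\|\Xi_k'-f\|_\infty<2\varepsilon)\ge k^{-\zeta\|f\|_{\cH_\Gamma}^2-o(1)} .
\]
These probabilities have a divergent sum. By the second Borel--Cantelli lemma, $f$ is almost surely a cluster point. Countably many such $f$ are dense in $\cK$, and the cluster set is closed. This proves Theorem~\ref{thm:LIL}. \qed

\appendix

\section{A maximal estimate for threshold processes}\label{sec:appendix}

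The proof below is a dyadic chaining argument on the scale of the mean. It allows arbitrary retention probabilities.

\begin{lemma}\label{lem:maximal}
Let $S$ be a threshold process and $\overline S:=S-\E S$. Let $0\le s<t\le1$ and $V\ge\max\{1,\E S(t)-\E S(s)\}$. There are absolute constants $c,C>0$ such that
\[
 \Prob\Bigl(\sup_{s\le u\le t}|\overline S(u)-\overline S(s)|>x\Bigr)\le Ce^{-cx^2/V},
 \qquad0<x\le V .
\]
\end{lemma}

\begin{proof}
We may assume that $x^2\ge256V$, so that $x\ge16$. By \eqref{eq:Poisson} and Chernoff's bound, every increment $Z$ of $S$ satisfies
\begin{equation}\label{eq:increment}
 \Prob(|Z-\E Z|>y)\le2\exp\Bigl\{-\frac{y^2}{2\E Z+2y}\Bigr\}.
\end{equation}
Index $S$ by the integers from $a:=\floor{ns}$ to $b:=\floor{nt}$. Put $k(0):=a$ and
\[
 k(y):=\max\{k\le b:\E S(k)-\E S(a)\le y\},\qquad0<y\le V .
\]
The mean has steps of size at most one. So its increment from $k(y)$ to $k(y')$ is at most $y'-y+1$.

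Choose $R\ge0$ with $x/16<2^{-R}V\le x/8$. For $0\le r\le R$, the points $k(i2^{-r}V)$, $0\le i\le2^r$, divide $[a,b]$ into $2^r$ cells. Each has mean increment at most $2^{1-r}V$. Let $M_r$ be the largest absolute increment of $\overline S$ over these cells.

Every point of level $R$ is reached from $a$ using at most one cell of each level. Inside a cell of level $R$, monotonicity bounds the displacement of $\overline S$ from the left endpoint by $M_R+x/4$. The supremum in the lemma is therefore at most $2\sum_{r\le R}M_r+x/4$.

Put $y_r:=2^{-r/4}x/20$. Then $2\sum_ry_r<3x/4$, and $y_r\le2^{-r}V$ for $r\le R$. By \eqref{eq:increment}, the probability to be estimated is at most
\[
 \sum_{r\le R}\Prob(M_r>y_r)\le\sum_{r\ge0}2^{r+1}\exp\Bigl\{-\frac{2^{r/2}x^2}{2400\,V}\Bigr\}
 \le Ce^{-cx^2/V}.\qedhere
\]
\end{proof}

\end{document}
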